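\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonlinear Stability of the Machian Solution and the Variation of
the Gravitational Constant in the Brans-Dicke Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spatially curved Machian solutions of the Brans-Dicke theory, with
$p=\gamma\rho$, $a\propto t$ and $\dot G/G=\epsilon/t$
($\epsilon=1+3\gamma$), are studied without any symmetry assumption on
their perturbations. For a perfect fluid with $-1<\gamma<1/3$ all of
them are linearly unstable. The same solutions exist for an elastic
medium, whose sound speeds we take to be positive and subluminal. For
$0<\epsilon\leq\sqrt7-1$ and every admissible coupling parameter
$\omega$, the closed model is proved to be nonlinearly stable above an
explicit threshold of the rigidity and nonlinearly unstable below it.
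The compact hyperbolic model is nonlinearly stable for $-2<\epsilon<0$,
and the two remaining branches are unstable. In the stable cases the
Machian relation and the law $\dot G/G=\epsilon/t$ hold asymptotically
for an open set of inhomogeneous, future complete universes. These cases
include Miyazaki's values $\epsilon\sim10^{-3}$, $\omega=-3/\epsilon$.
\end{abstract}

\newpage

It has long been known that the Brans-Dicke theory \cite{BD} admits a
closed universe which expands linearly and keeps $GM/a$ constant
\cite{DO}. Miyazaki singled out such solutions by the Machian postulate
$\phi=O(\rho/\omega)$ \cite{M1} and considered them for matter with
negative pressure \cite{M2}. He found $\dot G/G=\epsilon/t$ for
$\gamma=(\epsilon-1)/3$, and hence $\dot G/G\sim10^{-13}\,yr^{-1}$ for
$\epsilon\sim10^{-3}$. The model was later extended to a varying coupling
parameter \cite{M3}, and the exact solutions are also listed in
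\cite{CF}.

This law belongs to one exact solution, and it has predictive value only
if neighboring solutions obey it too. Phase-plane analyses \cite{KE},
\cite{HW} address this question among homogeneous and isotropic
universes. For $\omega>-3/2$ they show that the open solution is an
attractor and the closed one a saddle. Barrow and Tsagas \cite{BT}
treated linear inhomogeneities of the static universe with radiation and
a ghost field, which is conformal to the case $\gamma=1/3$, assuming a
common velocity for the two components. In general relativity, nonlinear
stability without acceleration has been proved for the Milne model
\cite{AM}, in which matter is asymptotically negligible, and recently for
the Einstein-de Sitter model on a torus with a polytropic fluid
\cite{BFW}. We know of no such result for the Machian solutions, in which
matter, curvature and the scalar field all remain of leading order.

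We will answer the question for general small perturbations. Following
Bucher and Spergel \cite{BS}, we allow the matter which carries the
negative pressure to resist shear. This does not change the background
solution. First we find the linear spectrum exactly, and then we prove
that it decides the nonlinear problem. The second step uses a damped wave
gauge and a corrected energy, as in \cite{R}, \cite{BFW}. It separates
high frequencies from finitely many modes in the spirit of \cite{HV}, and
obtains instability by the bootstrap method of \cite{GS}.

The background metric is ($c=1$)
\begin{equation}
ds^2=-dt^2+a^2(t)\,\sigma_{ij}dx^idx^j\,,
\end{equation}
where $(\Sigma,\sigma)$ is the unit three-sphere ($k=+1$, closed model)
or any compact hyperbolic three-manifold ($k=-1$, open model). Let
$0<|\epsilon|<2$, so that $-1<\gamma<1/3$. The Machian solution
\cite{M2} is
\begin{equation}
a=bt\,,\quad \rho=\rho_0a^{-2-\epsilon}\,,\quad
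\phi=-\frac{8\pi\rho t^2}{(2\omega+3)\epsilon}\,,\quad
\frac{k}{b^2}=-1-\frac{\omega\epsilon(4-\epsilon)}{6}\,. \label{bg}
\end{equation}
We admit every $\omega$ for which $\phi>0$ and $b^2>0$, and take $b>0$.
This means $\omega<-6/[\epsilon(4-\epsilon)]$ for $k=+1$, $\epsilon>0$,
and $-3/2<\omega<6/[|\epsilon|(4-\epsilon)]$ for $k=-1$, $\epsilon<0$.
As usual $\dot G/G=-\dot\phi/\phi$.

An elastic medium is described by a map $X$ from spacetime to
$(\Sigma,\sigma)$ which labels its world lines \cite{CQ}. Put
$B^I{}_J=g^{\mu\nu}\partial_\mu X^I\partial_\nu X^K\sigma_{KJ}(X)$, and
let $S$ be the trace-free part of $\ln B$. The Lagrangian is $-\rho$,
with
\begin{equation}
\rho=\rho_0(\det B)^{(1+\gamma)/2}f(S)\,,\quad
f=1+\tfrac14(1+\gamma)\nu\,{\rm tr}\,S^2+O(|S|^3)\,, \label{rho}
\end{equation}
where $f$ is smooth, rotation invariant and otherwise arbitrary. The mean
pressure is exactly $\gamma\rho$, and the trace-free stress is
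$(1+\gamma)\nu\rho S+O(|S|^2)$. Thus Eq.(\ref{bg}) with $X=x$ is a
solution for every rigidity $\nu$, and $f=1$ gives the perfect fluid. The
transverse and longitudinal sound speeds are
\begin{equation}
c_T^2=\nu\,,\qquad c_L^2=\gamma+\tfrac43\nu\,.
\end{equation}
Except when we speak of the perfect fluid, we assume
\begin{equation}
0<c_T^2<1\,,\qquad 0<c_L^2<1\,. \label{speeds}
\end{equation}

In terms of $\hat g=\phi g$, $\psi=\ln\phi$,
$\hat T_{\mu\nu}=8\pi T_{\mu\nu}/\phi$ and $\hat\rho=8\pi\rho/\phi^2$,
the field equations are
\begin{align}
\hat R_{\mu\nu}&=(\omega+\tfrac32)\,\partial_\mu\psi\,\partial_\nu\psi
+\hat T_{\mu\nu}-\tfrac12\hat T\hat g_{\mu\nu}\,, \label{E}\\
(2\omega+3)\hat\Box\psi&=-(2-\epsilon)\hat\rho\,, \label{W}\\
\hat\nabla^\mu\hat T_{\mu\nu}
&=\tfrac12(2-\epsilon)\hat\rho\,\partial_\nu\psi\,. \label{T}
\end{align}
The component of Eq.(\ref{T}) along the flow is an identity, and the
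other three are the Euler-Lagrange equations for $X$. We introduce the
background constants
\begin{equation}
h=\tfrac12(2-\epsilon)b\,,\quad r=8\pi\rho a^2/\phi\,,\quad
m=(1+\gamma)r\,,\quad q=\tfrac12\epsilon r\,.
\end{equation}
The first three are positive. Equation (\ref{bg}) gives
$(1-\gamma)r=4(k+h^2)$, and therefore
\begin{equation}
\begin{gathered}
m-2k=q+2h^2\,,\qquad (1-\gamma)q=2\epsilon(k+h^2)\,,\\
\epsilon m=2(1+\gamma)q\,,\qquad
2q+4h^2=2\epsilon k+(1+\gamma)(q+6h^2)\,.
\end{gathered} \label{id}
\end{equation}
Let $\eta$ be the conformal time, $t=t_0e^{b\eta}$, with its origin
chosen so that $a\sqrt\phi=e^{h\eta}$ on the background. We write a
general field as
\begin{equation}
\hat g=e^{2h\eta}\tilde g\,,\quad \tilde g=\bar g+H\,,\quad
\psi=\bar\psi(\eta)-\epsilon b\tau\,,\quad X=\exp_xY\,,
\end{equation}
where $\bar g=-d\eta^2+\sigma$ and $\bar\psi$ is the background value. A
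prime denotes $\partial_\eta$, $\nabla$ is the connection of $\bar g$,
and $\Delta=\sigma^{ij}\nabla_i\nabla_j$. We have
$\bar\psi'=-\epsilon b$ and
$e^{2h\eta}\hat\rho=re^{\epsilon h\tau}\rho(\tilde B)/\rho_0$, where
$\tilde B$ is formed with $\tilde g$. Hence the equations for
$u=(H,\tau,Y)$ do not contain $\eta$ explicitly.

\medskip

First we determine the modes, that is, the solutions of the linearized
equations proportional to $e^{s\eta}$. A mode is pure gauge if
\begin{equation}
H=\mathcal L_\zeta\bar g+2h\zeta^0\bar g\,,\quad \tau=\zeta^0\,,\quad
Y^i=\zeta^i \label{pure}
\end{equation}
for a vector field $\zeta$. We use the standard decomposition into
scalar, vector and tensor harmonics, and the standard linearized Einstein
tensor \cite{KS}. The exponent will enter only through
\begin{equation}
w=s^2+2hs\,.
\end{equation}
A positive $w$ gives a positive exponent. The imaginary $s$-axis is
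mapped to a parabola, and both exponents belonging to $w$ have negative
real part exactly when
\begin{equation}
({\rm Im}\,w)^2<-4h^2\,{\rm Re}\,w\,. \label{par}
\end{equation}

For a transverse trace-free harmonic let $(-\Delta+2k)Q_{ij}=yQ_{ij}$.
Here $y>0$. For $k=-1$ this follows from
$\int|\nabla_iQ_{jl}-\nabla_jQ_{il}|^2=2\int(|\nabla Q|^2-3|Q|^2)$. Since
$S_{ij}=-H_{ij}$, Eq.(\ref{E}) gives $H''+2hH'+(y+2\nu m)H=0$, so that
$w=-y-2\nu m<0$.

For a divergence-free vector harmonic let $-(\Delta+2k)Q_i=yQ_i$. Then
$2y\int|Q|^2=\int|\nabla_iQ_j+\nabla_jQ_i|^2$, so $y\geq0$, with equality
only for Killing fields. We choose the gauge $H_{ij}=0$ and put
$H_{0i}=\Omega Q_i$, $Y_i=\chi Q_i$, $v=\Omega-\chi'$. The momentum
constraint and Eq.(\ref{T}) read
\begin{equation}
y\Omega=-2mv\,,\qquad v'+2hv=\nu y\chi\,.
\end{equation}
If $y>0$, a nonzero mode has $w=-\nu(y+2m)<0$. If $y=0$, then
$\Omega=\chi'$ and the mode is pure gauge.

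For a scalar harmonic let $-\Delta Q=\lambda Q$, and suppose at first
that $\lambda\neq0,\,3k$. We choose the gauge $H_{00}=-2\Phi Q$,
$H_{0i}=0$, $H_{ij}=-2\Psi Q\sigma_{ij}$, put $Y_i=\chi\nabla_iQ$, and
denote the amplitude of $\tau$ by the same letter. The medium has
velocity $-Y'$, strain $S_{ij}=2\chi(\nabla_i\nabla_j-\frac13
\sigma_{ij}\Delta)Q$ and density contrast
$\delta\hat\rho/\hat\rho=[\epsilon h\tau+(1+\gamma)(3\Psi-\lambda\chi)]Q$.
The trace-free spatial Einstein equation, the momentum and Hamiltonian
constraints, and Eq.(\ref{T}) become respectively
\begin{gather}
\Psi-\Phi=2\nu m\chi\,, \label{s1}\\
2(\Psi'+h\Phi)=m\chi'-q\tau\,, \label{s2}\\
2(3k-\lambda)\Psi-6h(\Psi'+h\Phi)
=m(3\Psi-\lambda\chi)+q(2h\tau-\tau'+\Phi)\,, \label{s3}\\
\chi''+2h\chi'+(c_L^2\lambda-4\nu k)\chi
=\Phi+3\gamma\Psi+\epsilon h\tau\,. \label{s4}
\end{gather}
These imply the two remaining equations. Indeed, by Eq.(\ref{T}) and the
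Bianchi identity, the divergence of the residual of the Einstein
equations is proportional to $d\bar\psi$ times the residual of
Eq.(\ref{W}). The former residual is now a multiple of $Q\sigma_{ij}$.
The spatial components of its divergence force it to vanish, and then
Eq.(\ref{W}) holds.

We set $z=s+h$, $A=2\lambda+6h^2+4q$ and
\begin{equation}
\alpha_1=\lambda+2\epsilon k\,,\qquad
\alpha_2=c_L^2\lambda+2\nu(m-2k)\,.
\end{equation}
After inserting Eq.(\ref{s2}) in Eq.(\ref{s3}) and eliminating $\Phi$, we
obtain
\begin{equation}
\begin{pmatrix}
2z&q&-m(z-h+4\nu h)\\
-A&qz&m(\lambda-3hz+3h^2+2\nu q)\\
-\epsilon&-\epsilon h&w+\alpha_2
\end{pmatrix}
\begin{pmatrix}\Psi\\ \tau\\ \chi\end{pmatrix}=0\,.
\end{equation}
Since $w=z^2-h^2$, the part of the determinant odd in $z$ is
$\epsilon hmz(2\lambda+6h^2+4q-A)=0$. The even part, divided by $2q$, is
\[
(w+\alpha_2)(z^2+\tfrac12A)-(1+\gamma)
\left[q(z^2+\lambda+3h^2+2\nu q)+6h^2z^2-(1-4\nu)h^2A\right].
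\]
By Eq.(\ref{id}), $z^2+\frac12A=w+\alpha_1+(1+\gamma)(q+6h^2)$. When
$(w+\alpha_1)(w+\alpha_2)$ is subtracted, the terms containing $w$ cancel,
and so do those without $\lambda$. There remains
$(1+\gamma)\lambda(\frac43\nu q-2\epsilon k)$. The exact dispersion
relation is therefore
\begin{equation}
P_\lambda(w)\equiv(w+\alpha_1)(w+\alpha_2)
-2\epsilon(1+\gamma)\lambda\left(k-\frac{\nu r}{3}\right)=0\,.
\label{P}
\end{equation}

For the dipole on the sphere ($k=1$, $\lambda=3$), Eq.(\ref{s1}) is
absent, and we can choose $\chi=0$ together with $H_{0i}=0$. Equations
(\ref{s2})--(\ref{s4}) give
\[
2(s-3\gamma h)\Psi+(q-2\epsilon h^2)\tau=0\,,\quad
-3(m-\gamma q)\Psi+q(s+h+\epsilon h)\tau=0\,.
\]
As $m-\gamma q=(1-\gamma)(1+\epsilon)q/\epsilon$, the determinant is
$2q(w+3+3\epsilon)$. Thus $w=-3(1+\epsilon)$.

For $\lambda=0$ we choose $\tau=0$. Equations (\ref{s3}) and (\ref{W})
give
\begin{equation}
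\begin{gathered}
(q+6h^2)\Phi+3(2hs+q+2h^2)\Psi=0\,,\\
(s+4h)\Phi+3[s+2(1+\gamma)h]\Psi=0\,,
\end{gathered} \label{hom}
\end{equation}
and the spatial Einstein equation follows from the Bianchi identity
because $h\neq0$. By Eq.(\ref{id}) the determinant is
$-6h(w+2\epsilon k)$. So there is a growing mode if $\epsilon k<0$, in
agreement with \cite{HW} where the parameter ranges overlap.

Now let $\epsilon k>0$. Only the roots of Eq.(\ref{P}) remain to be
examined. We have $m-2k>0$, hence $\alpha_1,\alpha_2>0$, and
\begin{equation}
\begin{gathered}
P_\lambda(0)=c_L^2\lambda^2+p_1\lambda+4\epsilon k\nu(m-2k)\,,\\
p_1=2\epsilon k(\tfrac43\nu-1)+2\nu(m-2k)+\tfrac23\epsilon\nu m\,.
\end{gathered} \label{P0}
\end{equation}
For the open model $P_\lambda(-\alpha_1)<0$, so the roots are real. The
condition $c_L^2>0$ means $4\nu>1+|\epsilon|$, which gives
$p_1>1-|\epsilon|/3+2\epsilon^2/3>0$. The roots have negative sum and
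positive product, and both are negative.

For the closed model $\lambda=\ell(\ell+2)$ with $\ell\geq2$. The value
$P_\lambda(0)$ is an increasing affine function of $\nu$, which vanishes
at
\begin{equation}
\nu_\ell=\frac{\lambda\,[\,6\epsilon+(1-\epsilon)\lambda\,]}
{4(\lambda-3)(\lambda+2\epsilon)+2m\,[\,(3+\epsilon)\lambda+6\epsilon\,]}\,.
\quad\text{We put}\quad \nu_*=\sup_{\ell\geq2}\nu_\ell\,. \label{nu}
\end{equation}
If $\nu<\nu_*$, some $P_\lambda$ has a positive root. If $\nu>\nu_*$, all
real roots are negative. To treat non-real roots put
$\kappa=4\nu/(4-\epsilon)$. Then $c_L^2=\gamma+\kappa(1-\gamma)$, so that
$0<\kappa<1$, and $\nu r/3=\kappa(1+h^2)$. A non-real root satisfies
\[
({\rm Im}\,w)^2<2\epsilon(1+\gamma)\kappa h^2\lambda\,,\qquad
-4h^2\,{\rm Re}\,w=2h^2(\alpha_1+\alpha_2)>2h^2(1+c_L^2)\lambda\,.
\]
Since $1+c_L^2$ exceeds both $2\kappa$ and $1+\gamma$, Eq.(\ref{par})
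holds if $\epsilon(1+\gamma)\leq2$ or if $\kappa\leq1/2$, that is, if
\begin{equation}
\epsilon\leq\sqrt7-1\qquad\text{or}\qquad\nu\leq(4-\epsilon)/8\,.
\label{range}
\end{equation}
The threshold is bounded uniformly in $\omega$. From
$m>4(1+\gamma)/(1-\gamma)$ we get
$p_1>2\epsilon[14\nu/(4-\epsilon)-1]$. At $\nu=(4-\epsilon)/14$ all three
coefficients in Eq.(\ref{P0}) are therefore positive. Together with
$\nu_2>0$ this gives
\begin{equation}
0<\nu_*\leq(4-\epsilon)/14<2/7\,. \label{bound}
\end{equation}

We shall call the following the stable cases (S) and the unstable cases
(U):
\[
\begin{array}{ll}
{\rm (S)}& k=+1,\ \epsilon>0,\ \nu>\nu_*\ \text{with Eq.(\ref{range})};
\quad\text{or}\quad k=-1,\ \epsilon<0\,,\\[1mm]
{\rm (U)}& k=+1,\ \epsilon>0,\ \nu<\nu_*\,;
\quad\text{or}\quad\epsilon k<0\,.
\end{array}
\]
We have shown that \emph{in the cases (S) every mode which is not pure
gauge decays, and in the cases (U) such a mode grows.}

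The scalar calculation is also valid for the perfect fluid, $\nu=0$. For
the closed model $P_8(0)=-16(1-\gamma)<0$, so the quadrupole grows even
when the pressure is positive. For the open model the homogeneous mode
grows if $\epsilon>0$, and $P_\lambda(0)<0$ for large $\lambda$ if
$\epsilon<0$. Hence \emph{every solution (\ref{bg}) is linearly unstable
when the matter is a perfect fluid.}

\medskip

Next we turn to the nonlinear equations. Let
$C^\mu=\tilde g^{\alpha\beta}(\tilde\Gamma^\mu_{\alpha\beta}
-\bar\Gamma^\mu_{\alpha\beta})$ and $Y^0=0$. We impose the gauge
condition
\begin{equation}
Z^\mu\equiv C^\mu-2h(\tilde g^{0\mu}-\bar g^{0\mu})-(2k+4h^2)Y^\mu=0\,.
\end{equation}
The last term ties the coordinates to the medium. Without it the
conformal motions of the sphere would give growing gauge modes. On
Eq.(\ref{pure}) we have
$\delta C^\mu=\bar\Box\zeta^\mu+\bar R^\mu{}_\alpha\zeta^\alpha
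-2h\nabla^\mu\zeta^0$, and so
\begin{equation}
\delta Z=-(\zeta''+2h\zeta'-\Delta\zeta+4h^2\zeta)\,. \label{gauge}
\end{equation}
A nonzero pure gauge mode with $\delta Z=0$ thus has $w\leq-4h^2$, hence
${\rm Re}\,s=-h$. For the same reason $w+4h^2-\Delta$ is invertible when
${\rm Re}\,s>0$, and every growing mode can be brought into this gauge.

We define the reduced system by keeping the equation for $X$ and
replacing $\hat R_{\mu\nu}$ and $e^{2h\eta}\hat\Box\psi$ in
Eqs.(\ref{E}) and (\ref{W}) by
\begin{align}
\widehat{\rm Ric}-\tfrac12\mathcal L_Z\tilde g-hZ^0\tilde g
={}&\bigl(\widetilde{\rm Ric}-\tfrac12\mathcal L_C\tilde g\bigr)+hH'
\nonumber\\
&+(k+2h^2)\mathcal L_Y\tilde g+2h^2(d\eta^2+\tilde g)\,, \label{red1}\\
e^{2h\eta}\hat\Box\psi+Z^\mu\partial_\mu\psi
={}&\tilde g^{\alpha\beta}\nabla_\alpha\nabla_\beta\psi-2h\psi'
-(2k+4h^2)Y^i\partial_i\psi\,. \label{red2}
\end{align}
These identities follow from the conformal transformation formulas. The
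first bracket in Eq.(\ref{red1}) equals
$-\frac12\tilde g^{\alpha\beta}\nabla_\alpha\nabla_\beta H$ plus terms
quadratic in $\nabla H$ and terms without derivatives. The reduced system
has the form
\begin{equation}
K^{\alpha\beta}(u,\nabla u)\nabla_\alpha\nabla_\beta u=F(u,\nabla u)\,,
\qquad F(0,0)=0\,. \label{sys}
\end{equation}
The matrices $K^{\alpha\beta}=K^{\beta\alpha}$ are block diagonal in $H$,
$\tau$, $Y$. They are symmetric, because the $Y$ block comes from the
Hessian of a Lagrangian. We normalize their background values by
$\bar K^{00}=1$. Then $\bar K^{0i}=0$, and $-\bar K^{ij}\xi_i\xi_j$ has
the eigenvalues $1$, $c_L^2$, $c_T^2$ for a unit covector $\xi$. Put
\[
U=(u,u')\,,\qquad \|U\|=\|u\|_{H^5(\Sigma)}+\|u'\|_{H^4(\Sigma)}\,.
\]
By the local theory of second-order symmetric hyperbolic systems
\cite{HKM}, small smooth data for Eq.(\ref{sys}) have a unique smooth
solution, which continues as long as $\|U\|$ remains small.

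Suppose that initial data satisfy the Hamiltonian and momentum
constraints. These do not involve $H_{0\mu}'$, which we choose so that
$Z=0$ initially. The constraints and Eq.(\ref{red1}) then give $Z'=0$
initially. The Bianchi identity, with Eqs.(\ref{T}), (\ref{red1}) and
(\ref{red2}), gives a linear homogeneous wave equation for $Z$. Hence
$Z=0$ at all times, and we have a solution of the Brans-Dicke equations.

We now estimate the high frequencies. Let $\Delta_L$ be the Lichnerowicz
operator of $\Sigma$, equal to $-\Delta$, $-\Delta+2k$ and $-\Delta+6k$
on scalars, vectors and trace-free symmetric tensors. Put
$D=(\Delta_L+7)^{1/2}\geq1$. As the curvature is constant, $D$ commutes
with the linearized equations and with the linearization of $Z$. Let
$\mathsf c$ be the operator equal to $1$ on $(H,\tau)$, to $c_L$ on the
gradient part of $Y$, and to $c_T$ on its divergence-free part. The
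linear part of Eq.(\ref{sys}) is
\begin{equation}
u''+2hu'+\mathsf c^2D^2u=J_1u+J_0u\,, \label{lin}
\end{equation}
where $J_0$ is bounded on $L^2$ and $J_1$ is a differential operator of
first order in space and time. The friction is $2h$ in every block. For
$H$ and $\tau$ this is seen in Eqs.(\ref{red1}) and (\ref{red2}). For $Y$
it is seen in the linearization of Eq.(\ref{T}) at $H=\tau=0$,
\[
Y''+2hY'=(\gamma+\tfrac13\nu)\nabla\,{\rm div}\,Y+\nu(\Delta+2k)Y\,.
\]
The same equations show that $J_1$ contains only couplings between $Y$
and $(H,\tau)$, and derivatives of $\tau$ in the equation for $H$.

Let $|\cdot|$ and $\langle\cdot,\cdot\rangle$ be the $L^2$ norm and
product, with the components $H$ multiplied by a small weight
$\vartheta$. Put $u_4=D^4u$, $W_\pm=u_4'\pm i\mathsf cDu_4$ and
$W=(W_+,W_-)$. Then $|W|$ is equivalent to $\|U\|$, and
\begin{equation}
W'=(i\Lambda D-h+N+N_1D^{-1})W+\mathcal R\,,\qquad
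\Lambda={\rm diag}(\mathsf c,-\mathsf c)\,. \label{first}
\end{equation}
Here $N$ and $N_1$ are bounded and commute with $D$. The operator $N$
consists of $J_1$ and the term $-hW_\mp$ in $W_\pm'$, while $N_1$ comes
from $J_0$ and $\mathcal R$ collects the nonlinear terms. Let $\Pi_j$ be
the orthogonal projections belonging to the distinct eigenvalues
$\Lambda_j\in\{\pm1,\pm c_L,\pm c_T\}$ of $\Lambda$. By
Eq.(\ref{speeds}), the only part of $N$ which connects equal eigenvalues
is the action of $\tau$ on $H$. So $\sum_j\Pi_jN\Pi_j$ has norm
$O(\vartheta)$. The rest is removed by the bounded self-adjoint operator
\[
L=\sum_{j\neq l}\frac{\Pi_j(N+N^*)\Pi_l}{i(\Lambda_j-\Lambda_l)}\,,
\qquad
i(L\Lambda-\Lambda L)=-\sum_{j\neq l}\Pi_j(N+N^*)\Pi_l\,.
\]

The spaces $H^3(\Sigma)$ and $H^4(\Sigma)$ are algebras, and
Eq.(\ref{sys}) bounds $u''$ in $H^3$ by $C\|U\|$. Hence
$|D^{-1}\mathcal R|\leq C\|U\|^2$. Moreover $D^4$ is a differential
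operator with scalar principal part. By the Leibniz rule each component
$\mathcal R_\pm$ equals
$-(K-\bar K)^{\alpha\beta}\nabla_\alpha\nabla_\beta u_4$ up to
$O(\|U\|^2)$ in $L^2$. As $K^{\alpha\beta}$ is symmetric and its first
derivatives are bounded pointwise by $C\|U\|$, integration by parts gives
$2\,{\rm Re}\langle W,\mathcal R\rangle=-E_1'+O(\|U\|^3)$, where
\[
E_1=2\langle u_4',(K-\bar K)^{00}u_4'\rangle
-2\langle\nabla_iu_4,(K-\bar K)^{ij}\nabla_ju_4\rangle=O(\|U\|^3)\,.
\]
Let $\Pi$ be the finite-rank spectral projection on $D\leq n$, and define
\begin{equation}
E=|W|^2+E_1+\langle W,D^{-1}L(1-\Pi)W\rangle\,.
\end{equation}
In the derivative of the last term, the part $i\Lambda D$ of
Eq.(\ref{first}) cancels the blocks $j\neq l$ of $N+N^*$ on the range of
$1-\Pi$. The other linear parts contribute $O(|W|^2/n)$, and $\mathcal R$
contributes $O(\|U\|^3)$ owing to the factor $D^{-1}$. Thus
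\[
E'\leq-\bigl(2h-C\vartheta-C_\vartheta/n-C_\vartheta\|U\|\bigr)|W|^2
+C_\vartheta|\Pi W|^2\,.
\]
We fix $\vartheta$ small and then $n$ large. For small $\|U\|$ the energy
$E$ is equivalent to $\|U\|^2$, and
\begin{equation}
E'\leq-\tfrac32hE+C\|\Pi U\|^2\,. \label{high}
\end{equation}

It remains to control $\Pi U$. It obeys
$(\Pi U)'=\mathcal A\,\Pi U+O(\|U\|^2)$, where $\mathcal A$ is the finite
matrix given by Eq.(\ref{lin}). This matrix may have growing solutions
which violate the constraints, and we exclude them as follows. By
Eq.(\ref{sys}) the pair $(Z,Z')$ is a function of $U$. Let $\mathcal V$
be the kernel of its linearization in the range of $\Pi$. The linearized
wave equation for $Z$ shows that $\mathcal V$ is invariant under
$\mathcal A$, and that the eigenvectors of $\mathcal A|_{\mathcal V}$ are
modes of the Brans-Dicke equations with $\delta Z=0$. For our nonlinear
solution $Z=Z'=0$, so the linear part of $(Z,Z')$ is $O(\|U\|^2)$ in
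$L^2$. This linear part commutes with $\Pi$. In finite dimensions it
follows that $\Pi U=V+O(\|U\|^2)$, where $V$ is the orthogonal projection
of $\Pi U$ on $\mathcal V$. Together with Eq.(\ref{high}), we obtain
\begin{equation}
E'\leq-hE+C\|V\|^2\,,\qquad V'=\mathcal AV+O(\|U\|^2)\,,\qquad
V\in\mathcal V\,. \label{key}
\end{equation}

Consider the cases (S). By the mode analysis and Eq.(\ref{gauge}), all
eigenvalues of $\mathcal A|_{\mathcal V}$ have real part less than
$-\beta$, for some $\beta$ with $0<\beta<h/2$. Let $\|U(0)\|\leq\delta$,
and let $U_*$ be the supremum of $e^{\beta\eta}\|U\|$ on an interval
$[0,\eta_1]$ where the solution is small. Duhamel's formula gives
$\|V\|\leq C(\delta+U_*^2)e^{-\beta\eta}$. The first part of
Eq.(\ref{key}) then gives $U_*\leq C(\delta+U_*^2)$, with $C$ independent
of $\eta_1$. By continuity, for small $\delta$ the solution exists for
all $\eta\geq0$ and
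\begin{equation}
\|U(\eta)\|\leq C\delta e^{-\beta\eta}\,. \label{decay}
\end{equation}

The physical metric is $g=a^2g_*$, with $a=bt_0e^{b\eta}$ and
$g_*=e^{\epsilon b\tau}\tilde g=\bar g+O(\delta e^{-\beta\eta})$ in
$C^1$. Along a future directed causal geodesic with tangent $\xi$,
normalized by $g(\xi,\xi)=0$ or $-1$, the quantity
$\mathcal E=-g(\xi,\partial_\eta)$ is comparable to $a^2\xi^0$. Its
derivative in the affine parameter is
$-bg(\xi,\xi)-\frac12a^2g_*'(\xi,\xi)$. As $1/\xi^0\leq Ca$ in the
timelike case, we get
$d\mathcal E/d\eta\leq Ca+Ce^{-\beta\eta}\mathcal E$. So $\mathcal E=O(a)$
and $\xi^0=O(1/a)$, and the affine parameter is unbounded. Along a world
line of the medium let $t$ now denote proper time, starting from $t_0$.
Then $dt/d\eta=a[1+O(\delta e^{-\beta\eta})]$, and since $\beta<h/2<b$ we
have $t=t_0e^{b\eta}[1+O(\delta e^{-\beta\eta})]$. Inserting
Eq.(\ref{decay}) in the definitions of $B$, $\rho$ and $\phi$, we arrive
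at the first result.

\emph{Assume Eq.(\ref{speeds}) and one of the cases (S). There is
$\beta>0$ such that all smooth initial data which satisfy the constraints
and lie within a sufficiently small distance $\delta$ of the Machian data
in $H^5\times H^4$ have a future causally geodesically complete
development. It converges to the Machian solution as in Eq.(\ref{decay}).
Uniformly on the world lines of the medium, each of the ratios}
\begin{equation}
\frac{(\det B)^{-1/6}}{bt}\,,\qquad
-\frac{(2\omega+3)\epsilon\,\phi}{8\pi\rho t^2}\,,\qquad
\frac{t}{\epsilon}\,\frac{\dot G}{G} \label{laws}
\end{equation}
\emph{equals $1+O\bigl(\delta\,(t/t_0)^{-\beta/b}\bigr)$.}

Such data exist in abundance. The constraints contain $\tau'$ and $Y'$
algebraically, and their Jacobian in these four variables is a nonzero
multiple of $qm^3$ on the background. They can therefore be solved
pointwise for $\tau'$ and $Y'$ by the implicit function theorem. The
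spatial metric, the extrinsic curvature, $\phi$ and $X$ may be given
arbitrary small smooth perturbations.

For the cases (U) we need a measure of deviation which does not depend on
the coordinates. We take the eigenvalues of
\begin{equation}
\mathcal M=\left(\frac{8\pi\rho_0}{r\phi}\right)^{2/\epsilon}B
=e^{2h\tau}\tilde B\,.
\end{equation}
The equation $\mathcal M=1$ says that the medium is unsheared and that
the Machian relation $8\pi\rho a^2/\phi=r$ holds with the local scale
factor $(\det B)^{-1/6}$. We regard $\mathcal M$ as a tensor at $x$ by
parallel transport from $\exp_xY$. Its linear part is
\[
\mathcal M^{(1)}_{ij}=2h\tau\sigma_{ij}-H_{ij}+\nabla_iY_j+\nabla_jY_i\,,
\]
which vanishes on Eq.(\ref{pure}). Conversely, a growing mode with
$\mathcal M^{(1)}=0$ is pure gauge. Only its scalar harmonics need be
checked. For $\lambda=0$ we have $\tau=\Psi=0$, and Eq.(\ref{hom}) gives
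$\Phi=0$. For $\lambda>0$ we have $\chi=0$ and $\Psi=-h\tau$, and
Eq.(\ref{s4}) gives $\Phi=\Psi$. If $\tau\neq0$, Eqs.(\ref{s2}) and
(\ref{s3}) require $2hz=q$ and $qz+hA=0$. The first makes $z$ and $q$
positive, which contradicts the second.

We take $n$ so large that $\mathcal V$ contains a growing mode. Let $s$
be an eigenvalue of $\mathcal A|_{\mathcal V}$ with the largest real part
$s_1>0$. Its eigenvector $V_0$ is not pure gauge, so we can fix its phase
to have $\mathcal M^{(1)}[{\rm Re}\,V_0]\neq0$. For small $\delta$ and
any $T>0$, the data $\delta\,{\rm Re}(e^{-sT}V_0)$ satisfy the linearized
constraints and gauge condition. We correct $\tau'$, $Y'$ and
$H_{0\mu}'$ by $O(\delta^2e^{-2s_1T})$, as described above, to satisfy
the exact ones. Let $U_*$ now be the supremum of $e^{s_1(T-\eta)}\|U\|$
on $[0,\eta_1]$, with $\eta_1\leq T$. Since
$\|e^{\mathcal A\eta}|_{\mathcal V}\|\leq Ce^{3s_1\eta/2}$,
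Eq.(\ref{key}) yields
\[
\|V-\delta\,{\rm Re}(e^{s(\eta-T)}V_0)\|
\leq C(\delta^2+U_*^2)e^{2s_1(\eta-T)}\,,\qquad
U_*\leq C(\delta+U_*^2)\,,
\]
with constants independent of $T$. Hence the solution exists up to
$\eta=T$ with $U_*\leq C\delta$, and at that time
$\Pi(\mathcal M-1)=\delta\,\mathcal M^{(1)}[{\rm Re}\,V_0]+O(\delta^2)$.
We fix $\delta$ small and let $T\to\infty$. This gives the second result.

\emph{Assume Eq.(\ref{speeds}) and one of the cases (U). There are a
constant $\delta_0>0$ and smooth solutions whose initial data tend to the
Machian data in every Sobolev norm, such that in each of them an
eigenvalue of $\mathcal M$ later differs from $1$ by at least $\delta_0$
at some point. In particular, for the closed model with
$0<\epsilon\leq\sqrt7-1$, the number $\nu_*$ of Eq.(\ref{nu}) is the
exact threshold of nonlinear stability.}

\medskip

Finally we apply these results to the values proposed in \cite{M2}. For
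the closed model with $\omega=-3/\epsilon$ we find $h^2=1-\epsilon/2$,
$r=6$ and $m=4+2\epsilon$. If $c_L^2>0$ and $\epsilon\leq2/5$,
Eq.(\ref{P0}) gives $p_1>1-2\epsilon-\epsilon^2>0$. Since
$\nu_\ell\to(1-\epsilon)/4$, the threshold is $\nu_*=(1-\epsilon)/4$, the
value at which $c_L$ vanishes. This model is thus stable for every medium
(\ref{rho}) which satisfies Eq.(\ref{speeds}). With $\epsilon\sim10^{-3}$
and $t\sim10^{10}\,yr$, the estimate $\dot G/G\sim10^{-13}\,yr^{-1}$
holds in all sufficiently close inhomogeneous universes. Lunar laser
ranging now gives $|\dot G/G|\lesssim10^{-14}\,yr^{-1}$ \cite{LLR}, which
requires $|\epsilon|\lesssim10^{-4}$. By Eq.(\ref{bound}) a smaller
$\epsilon$ or a larger $|\omega|$ does not spoil the stability, provided
$2/7\leq\nu<1-\epsilon/4$. For comparison, an isotropic network of
strings has $\gamma=-1/3$ and shear modulus $4\rho/15$ \cite{BCCM}, that
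is, $\nu=2/5$.

The size of the stable neighborhood and the rate $\beta$ depend on the
parameters. For the values above the homogeneous mode decays only about
as fast as $t^{-\epsilon}$, although the ratios (\ref{laws}) stay close
to $1$ at all times. The expansion is asymptotically linear, so the slow
acceleration suggested in \cite{M2}, which rests on a drift of $\gamma$,
cannot be sustained by small inhomogeneities at fixed $\gamma$. We have
not treated the marginal value $\nu=\nu_*$, nor the closed models which
violate both inequalities (\ref{range}). The stable closed model has
$\omega<-3/2$, where the scalar field has negative kinetic energy, and
our result concerns its classical evolution only. The stable open model
has $\omega>-3/2$ and is free of this difficulty. It obeys the same law
$\dot G/G=\epsilon/t$ asymptotically, with a decreasing gravitational
constant.

\begin{thebibliography}{99}
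\bibitem{BD} C. Brans and R. H. Dicke, Phys. Rev. \textbf{124}, 925
(1961).
\bibitem{DO} H. Dehnen and O. Obreg\'on, Astrophys. Space Sci.
\textbf{14}, 454 (1971).
\bibitem{M1} A. Miyazaki, gr-qc/0101112.
\bibitem{M2} A. Miyazaki, \emph{Time-Variation of the Gravitational
Constant and the Machian Solution in the Brans-Dicke Theory},
gr-qc/0102003.
\bibitem{M3} A. Miyazaki, gr-qc/0102105; gr-qc/0103003.
\bibitem{CF} D. K. \c{C}iftci and V. Faraoni, arXiv:1711.04026.
\bibitem{KE} S. J. Kolitch and D. M. Eardley, Ann. Phys. (N.Y.)
\textbf{241}, 128 (1995).
\bibitem{HW} D. J. Holden and D. Wands, Class. Quantum Grav. \textbf{15},
3271 (1998), gr-qc/9803021.
\bibitem{BT} J. D. Barrow and C. G. Tsagas, arXiv:0904.1340.
\bibitem{AM} L. Andersson and V. Moncrief, J. Differential Geom.
\textbf{89}, 1 (2011); L. Andersson and D. Fajman, arXiv:1709.00267.
\bibitem{BFW} L. Bernhardt, D. Fajman and Z. Wyatt, arXiv:2607.09326.
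\bibitem{BS} M. Bucher and D. N. Spergel, Phys. Rev. D \textbf{60},
043505 (1999), astro-ph/9812022; see also R. A. Battye and A. Moss,
astro-ph/0703744.
\bibitem{R} H. Ringstr\"om, Invent. Math. \textbf{173}, 123 (2008);
T. A. Oliynyk, Commun. Math. Phys. \textbf{346}, 293 (2016).
\bibitem{HV} P. Hintz and A. Vasy, Acta Math. \textbf{220}, 1 (2018).
\bibitem{GS} Y. Guo and W. A. Strauss, Commun. Pure Appl. Math.
\textbf{48}, 861 (1995).
\bibitem{CQ} B. Carter and H. Quintana, Proc. R. Soc. London A
\textbf{331}, 57 (1972); R. Beig and B. G. Schmidt, Class. Quantum Grav.
\textbf{20}, 889 (2003).
\bibitem{KS} H. Kodama and M. Sasaki, Prog. Theor. Phys. Suppl.
\textbf{78}, 1 (1984).
\bibitem{HKM} T. J. R. Hughes, T. Kato and J. E. Marsden, Arch. Rational
Mech. Anal. \textbf{63}, 273 (1977).
\bibitem{LLR} L. Biskupek, J. M\"uller and J.-M. Torre, Universe
\textbf{7}, 34 (2021).
\bibitem{BCCM} R. A. Battye, B. Carter, E. Chachoua and A. Moss, Phys.
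Rev. D \textbf{72}, 023503 (2005), hep-th/0501244.
\end{thebibliography}

\end{document}
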